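# The $\mathbb Z_2$ invariant of disordered insulators from the entanglement of a single ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks have been trained to predict the $\mathbb Z_2$ invariant of disordered time-reversal insulators from their entanglement spectrum. We show that the invariant follows from an explicit formula, evaluated on one periodic ground state. In two dimensions it is the parity of the charge in a triangle, corrected by the entanglement levels of three cuts along its sides. In three dimensions, seven cuts give the strong invariant. No training, flux insertion, spin operator or spectral gap is needed. Under the standard criterion for a mobility gap, we prove that the deviation from quantization and the probability of a wrong answer are both exponentially small in the linear size. We also prove that the spectrum of one half of the sample cannot suffice in general.

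*Introduction*— Time-reversal insulators in two and three dimensions are distinguished by the $\mathbb Z_2$ invariant of Kane, Mele and Fu [1–3]. For a disordered sample, the usual procedure is to repeat it periodically and follow its Wilson loops across the supercell Brillouin zone [4,5]. This takes one diagonalization for every boundary twist.

Several real-space methods avoid the sweep, among them the Pfaffian–Bott index, Fredholm indices and the skew localizer [6–9]. Stoiber used the last of these to prove stability of the invariant in a mobility gap [10]. Single-point formulas and local markers in two dimensions have been built with the help of an auxiliary spin-like operator, which must retain a gap [11,12]. Li and Mong [13] dispense with that operator by inserting a $\pi$ flux into the correlation matrix. Their formula is two-dimensional. Its finite-size version requires an approximate joint diagonalization, and is proved to converge for correlations with uniform exponential decay.

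Entanglement offers another route, since its spectrum mimics that of an edge [14]. The trace index [15] extracts the invariant from it, again through a sweep of momentum or flux. The levels at one cut are also known to give the polarization modulo one [16,17]. Uría-Álvarez, Molpeceres-Mingo and Palacios [18] removed the sweep by feeding the spectrum of a single two-dimensional ground state to a neural network. Their predictions extend to gapless samples, but need training data and come without a guarantee.

Here we replace the network by a formula, extend it to three dimensions, and prove that it is exponentially accurate in a mobility gap. Kramers degeneracy refines the polarization at a cut to a number modulo two. This number fails to be additive in the direction of the cut, and the failure is the $\mathbb Z_2$ invariant. Comparing two axes with a diagonal is an idea found in the spin-resolved marker of Gilardoni *et al.*, which has a three-dimensional version for inversion-symmetric systems [19]. We need neither spin nor inversion. To our knowledge, this is the first proved formula for the invariant in terms of entanglement data of one untwisted ground state.

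*Model*— We consider free fermions on the torus $\{0,\dots,L-1\}^d$, with $d=2,3$. There are $n$ orbitals per site and $N=nL^d$ in total. Time reversal $\Theta$ is antiunitary, acts identically on each site, and obeys $\Theta^2=-1$. Distances are taken in the $\ell^1$ norm. The Hamiltonian is

$$H=\sum_{x,y}c_x^\dagger\,h_{x-y}(\omega_x,\omega_y)\,c_y , \tag{1}$$

where the $\omega_x$ are independent and identically distributed. The blocks $h$ are bounded, vanish beyond a distance $R_0$, and make $H$ Hermitian and time-reversal invariant. The amorphous Wilson–Dirac model of Ref. [18] has this form, with $\omega_x$ the displacement of atom $x$.

For sites closer than $L/2$, let $w(x,y)\in\{0,\pm1\}^d$ be such that $x-y-Lw$ is their shortest displacement. A matrix $M$ of range below $L/2$ is twisted according to

$$M(k)_{xy}=e^{ik\cdot w(x,y)}M_{xy}.$$

Thus $H(k)$ is the Bloch Hamiltonian of the repeated sample. Twisting preserves the Hilbert–Schmidt norm $\|\cdot\|_2$. It also respects products whose ranges add up to less than $L/2$.

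Let $\Pi(k)$ be a smooth periodic family of projectors with $\Theta\Pi(k)\Theta^{-1}=\Pi(-k)$. For $d\le3$ it has a smooth periodic orthonormal frame $u_i(k)$ [20]. Its sewing matrix and Berry connection are

$$J_{ij}(k)=\langle\Theta u_i(-k)|u_j(k)\rangle,\qquad A(k)=i\sum_j\langle u_j|\nabla u_j\rangle .$$

Since $J(-k)=-J(k)^T$, the function $\det J$ is even and has no winding. We can therefore rephase $u_1$ so that $\det J\equiv1$. Then $A$ is even, because $A(k)-A(-k)=i\nabla\log\det J$. In this gauge the invariant (the strong one for $d=3$) is [2,3]

$$(-1)^\nu=\prod_{k_0\in\{0,\pi\}^d}\operatorname{Pf}J(k_0). \tag{2}$$

An invariant can also be attached directly to a state. Let $P$ be a time-reversal-invariant projector, such as the Fermi projector of $H$. Let $p$ be its truncation to distances at most $r$, where $1\le r\le L/12$, and put

$$\varepsilon=\|P-p\|_2 .$$

With $e=P-p$ we have $p^2-p=(1-P)e(1-P)-PeP+e^2$. For $\varepsilon\le1/16$ it follows that $\|p(k)^2-p(k)\|_2\le2\varepsilon$ for every $k$, so the spectrum of $p(k)$ lies within $1/6$ of $\{0,1\}$. From now on $\Pi(k)$ is the spectral projector of $p(k)$ above $1/2$, and $\nu(P)$ is its invariant. We show below that this is the usual supercell invariant of $H$.

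*Entanglement*— Fix an integer $\ell$ with $3r\le\ell\le L/4$. For each nonzero $m\in\{0,1\}^d$, define a height and a strip,

$$t(x)=m\cdot x \bmod L,\qquad S_m=\{x:\ 0\le t(x)<2\ell\}.$$

For $\ell=L/4$ the strip is half of the sample. The eigenvalues $\lambda_j$ of the restriction $C_m$ of $P$ to $S_m$ form the single-particle entanglement spectrum [21].

A strip has two cuts. To select the one at $t=0$, we use the weight $\rho_j$ of the $j$th eigenvector on the lower half $0\le t<\ell$. Let $\tau$ be the midpoint of a longest open interval in $[1/4,3/4]$ that contains no level. This interval has length at least $1/(4N)$. The asymmetry of the cut is

$$\eta_m=\sum_j\rho_j\,\big[\lambda_j-\theta(\lambda_j-\tau)\big], \tag{3}$$

where $\theta$ is the step function. Levels at $0$ or $1$ do not contribute.

Writing $n_x=\operatorname{tr}P_{xx}$ for the density and $|m|=\sum_jm_j$, we define

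$$\Delta=\sum_{m\ne0}(-1)^{|m|}\Big[\sum_x\Big\lfloor\frac{m\cdot x}{L}\Big\rfloor n_x-\eta_m\Big]. \tag{4}$$

In two dimensions this reads

$$\Delta=Q_\triangle+\eta_{10}+\eta_{01}-\eta_{11},$$

where $Q_\triangle$ is the charge in the triangle $x_1+x_2\ge L$.

**Theorem 1.** *There is an absolute constant $c_1$ such that every time-reversal-invariant projector with $\varepsilon\le1/16$ satisfies*

$$\operatorname{dist}\big(\Delta-\nu(P),\,2\mathbb Z\big)\le c_1N^{3/2}\varepsilon. \tag{5}$$

The theorem concerns an individual state and assumes nothing about the disorder. The range $r$ does not enter $\Delta$, and $\varepsilon$ can be read off from $P$. Once $P$ is known, Eq. (4) takes three diagonalizations for $d=2$ and seven for $d=3$, each of size at most $N/2$.

*Partial polarization*— We now prove Theorem 1. The symbol $O(\varepsilon)$ denotes a number, or a matrix measured in $\|\cdot\|_2$, bounded by an absolute constant times $\varepsilon$. Any upper bound on $\|P-p\|_2$ may serve as $\varepsilon$. We assume that $N^{3/2}\varepsilon$ is small, since otherwise there is nothing to prove.

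We first show that the Berry curvature is negligible. For a threshold $\tau$, set $g(\lambda)=1/\lambda$ above $\tau$ and $g(\lambda)=-1/(1-\lambda)$ below it. Then

$$\theta(\lambda-\tau)-\lambda=g(\lambda)\,(\lambda-\lambda^2). \tag{6}$$

Apply this to $p(k)$ with $\tau=1/2$. Both $p-p^2$ and its $k$-derivatives are $O(\varepsilon)$. The derivative $\partial_jp$ consists of two blocks of $p(k)$, multiplied by $\pm i$, so its operator norm is bounded. Cauchy integrals around $0$ and $1$ then bound the operator norms of $g(p)$ and $\partial_jg(p)$. Hence

$$\Pi=p+O(\varepsilon),\qquad\partial_j\Pi=\partial_jp+O(\varepsilon). \tag{7}$$

The quantity $i\operatorname{Tr}p[\partial_ip,\partial_jp]$ is a sum over closed paths of three hops. Since $3r<L$, none of them winds around the torus, so it is independent of $k$. Time reversal makes it odd in $k$, so it vanishes. Therefore

$$\partial_iA_j-\partial_jA_i=i\operatorname{Tr}\Pi[\partial_i\Pi,\partial_j\Pi]=O(\sqrt N\varepsilon). \tag{8}$$

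Next, let $R(s)$ be a smooth $2\pi$-periodic loop of projectors with $\Theta R(s)\Theta^{-1}=R(-s)$. For a frame $u_j(s)$ on $[0,\pi]$ with Berry connection $A$, the exponentiated partial polarization [2,22] is

$$Z[R]=e^{i\int_0^\pi A\,ds}\ \frac{\operatorname{Pf}\langle\Theta u_i(\pi)|u_j(\pi)\rangle}{\operatorname{Pf}\langle\Theta u_i(0)|u_j(0)\rangle}. \tag{9}$$

A change of frame multiplies the two factors by opposite phases, so $Z$ depends only on the loop. We need two properties of it.

First, let $b$ be an integer function of position. The frame $e^{isb}u_j$ leaves both Pfaffians unchanged, and gives

$$Z[e^{isb}Re^{-isb}]=Z[R]\,\exp\Big(-i\int_0^\pi\operatorname{Tr}bR\,ds\Big). \tag{10}$$

Second, let $T(s)$ be the parallel transport, defined by $T'=KT$, $K=[R',R]$ and $T(0)=1$. The Wilson loop, extended by the identity to the whole space, is the unitary

$$W=1+\big(T(2\pi)-1\big)R(0)=1+\int_0^{2\pi}T(2\pi)\,T(s)^\dagger K(s)R(0)\,ds. \tag{11}$$

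Symmetry gives $\Theta T(s)=T(-s)\Theta$, and periodicity gives $T(2\pi)=T(-\pi)^\dagger T(\pi)$. Thus $\langle\Theta u|Wv\rangle=\langle\Theta T(\pi)u|T(\pi)v\rangle$ for $u,v$ in the range of $R(0)$. Let $B$ be the matrix of the antisymmetric form $\langle\Theta\,\cdot|\cdot\rangle$ on the whole space. Then $BW$ is antisymmetric. Using in Eq. (9) the transported frame, for which $A=0$, we obtain

$$Z[R]=\operatorname{Pf}(BW)/\operatorname{Pf}B. \tag{12}$$

The following lemma expresses $Z$ through entanglement. Fix $m$. Let $\chi$ and $a$ be the indicators of $S_m$ and of its lower half, and let $b(x)=\lfloor(m\cdot x-\ell)/L\rfloor$.

**Lemma 1.** *Let $k_0\in\{0,\pi\}^d$. Let $C$ be a time-reversal-invariant matrix on $S_m$ with $0\le C\le1$ and $C=\chi p(k_0)\chi+O(\varepsilon)$. Choose $\tau$ from its spectrum as above, and put $F=\theta(C-\tau)$, extended by zero outside $S_m$. Then*

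$$Z[\Pi(k_0+sm)]=e^{-i\pi\operatorname{Tr}(aF+bP)}+O(N^{3/2}\varepsilon). \tag{13}$$

*Proof.* Write $p$ for $p(k_0)$. A hop of $p$ changes $t$ by at most $r$ modulo $L$. Let $\sigma$ be the indicator of the central zone $\ell-2r\le t<\ell+2r$.

We begin by showing that $F$ differs from $C$ only near the two cuts, and does not couple them. Since $p^2-p=O(\varepsilon)$,

$$D:=C-C^2=\chi p(1-\chi)p\chi+O(\varepsilon).$$

The first term on the right connects two sites only if both have $t<r$ or both have $t\ge2\ell-r$. Hence $D\sigma$, $\sigma D$ and $[a,D]$ are $O(\varepsilon)$. By Eq. (6), $F-C=g(C)D$ with $\|g(C)\|\le4$, so

$$F\sigma=p\sigma+O(\varepsilon). \tag{14}$$

Moreover $[C,a]=\sigma[p,a]\sigma+O(\varepsilon)$, which gives $[C,aD]=[C,a]D=O(\varepsilon)$. By the choice of $\tau$, any two levels of $C$ obey $|g(\lambda)-g(\lambda')|\le32N|\lambda-\lambda'|$. Taking matrix elements in the eigenbasis of $C$, we find $[g(C),aD]=O(N\varepsilon)$. Up to errors of this size, $aDg(C)=g(C)aD=g(C)Da$. In other words,

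$$[a,F]=[a,C]+O(N\varepsilon)=\sigma[a,p]\sigma+O(N\varepsilon). \tag{15}$$

Now compare the two loops

$$R_1(s)=e^{-isb}\,\Pi(k_0+sm)\,e^{isb},\qquad R_2(s)=e^{isa}Fe^{-isa}.$$

Put $q(s)=e^{-isb}p(k_0+sm)e^{isb}$. For a hop of range at most $r$, the integer $m\cdot w(x,y)-b(x)+b(y)$ equals $a(x)-a(y)$ if the hop crosses the midplane $t=\ell-\frac12$, and is zero otherwise. Therefore

$$q\sigma=e^{isa}p\sigma e^{-isa},\qquad q'=ie^{isa}\sigma[a,p]\sigma e^{-isa}.$$

Equations (7), (14) and (15) now give, for both $j=1,2$,

$$R_j\sigma=q\sigma+O(\varepsilon),\qquad R_j'=q'+O(N\varepsilon).$$

Since $q'=\sigma q'\sigma$, both generators satisfy $K_j=[q',q]+O(N\varepsilon)$. Duhamel's formula then gives $T_1=T_2+O(N\varepsilon)$.

The matrix $q'$ is supported within $r$ of the midplane, so $[q',q]=[q',q]\sigma$. It follows that $K_j(s)R_j(0)=[q',q]\,p+O(N\varepsilon)$ for both loops. By Eq. (11), $W_1=W_2+O(N\varepsilon)$.

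Along the segment $W_v=W_1+v(W_2-W_1)$, $0\le v\le1$, the matrix $BW_v$ is antisymmetric and $\|W_v^{-1}\|\le2$. Thus

$$\partial_v\log\operatorname{Pf}(BW_v)=\tfrac12\operatorname{Tr}W_v^{-1}(W_2-W_1)=O(N^{3/2}\varepsilon),$$

and Eq. (12) gives $Z[R_1]=Z[R_2]+O(N^{3/2}\varepsilon)$.

Finally we use Eq. (10) twice. Applied to the constant loop $F$, it gives $Z[R_2]=e^{-i\pi\operatorname{Tr}aF}$. Applied to $R_1$, it supplies the remaining factor in Eq. (13). Indeed $q$ and $P$ have the same diagonal, so $\operatorname{Tr}bR_1=\operatorname{Tr}bP+O(\sqrt N\varepsilon)$. ∎

*Proof of Theorem 1.* Work in the gauge $\det J=1$, and let $\gamma(k_0,m)=\int_0^{2\pi}m\cdot A(k_0+sm)\,ds$. As $A$ is even and periodic,

$$Z[\Pi(k_0+sm)]=\operatorname{Pf}J(k_0)\,\operatorname{Pf}J(k_0+\pi m)\,e^{i\gamma(k_0,m)/2}. \tag{16}$$

Stokes' theorem and Eq. (8) give

$$\gamma(k_0,m)=\sum_jm_j\,\gamma(0,e_j)+O(\sqrt N\varepsilon). \tag{17}$$

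Set $k_0=0$, raise Eq. (16) to the power $(-1)^{|m|}$, and multiply over $m\ne0$. The Berry phases cancel, because $\sum_m(-1)^{|m|}m_j=0$ for $d\ge2$. Each Pfaffian is $\pm1$. The one at the origin occurs $2^d-1$ times, and every other one occurs once. By Eq. (2), the product is $(-1)^{\nu(P)}+O(\sqrt N\varepsilon)$.

On the other hand, Lemma 1 applies with $C=C_m$. We have $\eta_m=\operatorname{Tr}a(P-F)$ and $a+b=\lfloor m\cdot x/L\rfloor$, so $\operatorname{Tr}(aF+bP)$ is the bracket in Eq. (4). The same product therefore equals $e^{-i\pi\Delta}+O(N^{3/2}\varepsilon)$, which proves Eq. (5). ∎

A variant will be useful below. Fix $m=e_1$ and multiply instead over the $k_0$ whose first component vanishes, with exponents $(-1)^{|k_0|/\pi}$. The Berry phases and the terms $\operatorname{Tr}bP$ cancel, leaving

$$\nu(P)=\sum_{k_0}(-1)^{|k_0|/\pi}\operatorname{Tr}aF(k_0)+O(N^{3/2}\varepsilon)\pmod 2. \tag{18}$$

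Here $F(k_0)$ is the projector of Lemma 1. This is a counterpart of the trace index [15] that needs only periodic and antiperiodic boundary conditions. Its derivation does not require the sides of the torus to be equal.

*Amorphous solid*— We turn to the random Hamiltonian (1), which may have no spectral gap. We assume the fractional-moment criterion for a mobility gap [23]: on $\mathbb Z^d$, for some $0<\alpha<1$ and $c_0,\mu>0$,

$$\mathbb E\,\big\|(H-E_F-iv)^{-1}_{xy}\big\|^{\alpha}\le c_0\,e^{-\mu|x-y|}\qquad\text{for all }x,y\text{ and }v\neq0. \tag{19}$$

This holds in a spectral gap, and is the usual condition for Anderson localization at $E_F$. Let $P$ be the Fermi projector on the torus, and take $r=\lfloor L/40\rfloor$, $\ell=\lfloor L/4\rfloor$ and $\beta=\alpha\mu/100$.

**Theorem 2.** *Under Eq. (19) there are a nonrandom $\nu_\infty\in\{0,1\}$ and a constant $c_2$ such that, for every $L$, the following hold with probability at least $1-c_2e^{-\beta L}$:*

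1. *$E_F$ is not an eigenvalue of any $H(k)$.*
2. *The invariant of the periodically repeated sample equals $\nu(P)$, and both equal $\nu_\infty$.*
3. *$\operatorname{dist}(\Delta-\nu_\infty,2\mathbb Z)\le e^{-\beta L}$.*

*Proof.* We take $L$ large, so that $R_0\le r$, and absorb small sizes into $c_2$. The letter $c$ denotes constants independent of $L$.

We first approximate the ground state locally, for all twists at once. For a site $x$, copy the disorder within distance $r+R_0$ of $x$ into $\mathbb Z^d$, and complete it with independent variables. Call the resulting Hamiltonian $H^x$. Let $\chi_x$ be the indicator of the ball of radius $r$ around $x$, and let $\delta_x$ be the inclusion of the $n$ orbitals at $x$. Put

$$G(v)=(H^x-E_F-iv)^{-1},\qquad\zeta(v)=[H^x,\chi_x]\,G(v)\,\delta_x .$$

Only entries $G_{yx}$ with $|y-x|>r-R_0$ occur in $\zeta$. Since $\|G_{yx}\|\le|v|^{\alpha-1}\|G_{yx}\|^\alpha$, Eq. (19) gives

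$$\mathbb E\|\chi_xG(v)\delta_x\|_2\le c|v|^{\alpha-1},\qquad\mathbb E\|\zeta(v)\|_2\le cL^d|v|^{\alpha-1}e^{-\mu r}. \tag{20}$$

Within distance $r+R_0$ of $x$ we have $H(k)=UH^xU^\dagger$, where $U$ multiplies site $y$ by $e^{ik\cdot w(y,x)}$. The resolvent $G_k(v)=(H(k)-E_F-iv)^{-1}$ therefore obeys

$$G_k(v)\delta_x=U\chi_xG(v)\delta_x-G_k(v)U\zeta(v). \tag{21}$$

The last term has norm at most $\|\zeta(v)\|_2/|v|$.

For $\kappa=e^{-\mu r}$, introduce the smoothed sign

$$f(u)=\frac2\pi\arctan\frac u\kappa=\frac1\pi\int_{|v|>\kappa}\frac{dv}{u-iv},$$

with the integral taken symmetrically. It satisfies $|\operatorname{sgn}u-f(u)|\le\kappa/|u-i\kappa|$ for either convention $\operatorname{sgn}0=\pm1$. Let $\varphi_x=\chi_xf(H^x-E_F)\delta_x$. Using Eq. (21) in the integral and also at $v=\kappa$, we get $\|\operatorname{sgn}(H(k)-E_F)\delta_x-U\varphi_x\|_2\le Y_x$, where

$$Y_x=\kappa\|\chi_xG(\kappa)\delta_x\|_2+\|\zeta(\kappa)\|_2+\frac1\pi\int_{|v|>\kappa}\|\zeta(v)\|_2\,\frac{dv}{|v|}.$$

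This bound does not depend on $k$. Let $\Phi$ be the matrix of range $r$ with block columns $\varphi_x$, and let $Y=\sum_xY_x$. With Eq. (20),

$$\sup_k\big\|\operatorname{sgn}(H(k)-E_F)-\Phi(k)\big\|_2\le Y,\qquad\mathbb EY\le cL^{2d}e^{-\alpha\mu r}. \tag{22}$$

Since $\alpha\mu/40=\frac52\beta$, Markov's inequality gives $c_1N^{3/2}Y\le e^{-\beta L}$ outside an event of probability $ce^{-\beta L}$.

Suppose that this inequality holds. The two conventions for $\operatorname{sgn}0$ differ by twice the projector onto the kernel of $H(k)-E_F$. Both obey Eq. (22) with $Y<1$, so the kernel is empty. This is statement 1.

At $k=0$, we split Eq. (22) into distances above and up to $r$. This gives $\varepsilon\le Y/2$ and $\|p-(1-\Phi)/2\|_2\le Y/2$. The Fermi projector of $H(k)$ is then within $Y$ of $p(k)$, and by Eq. (7) it is at distance less than one from $\Pi(k)$. The linear interpolation between these two projectors is time-reversal symmetric and stays gapped at $1/2$. They therefore have the same invariant $\nu(P)$, and Theorem 1 gives $\operatorname{dist}(\Delta-\nu(P),2\mathbb Z)\le e^{-\beta L}$.

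It remains to show that the invariant depends on neither the sample nor its size. We allow rectangular tori with sides in $[L,2L]$, to which the estimates above apply unchanged. When the invariant is undefined we set it to zero.

Consider two tori that differ at most in their first side and share the disorder in the layer $-2r\le x_1<8r$. Take $m=e_1$ and, for this step only, $\ell=3r$. For $x$ in the strip we can use the same $H^x$ for both tori. Their matrices $\chi p(k_0)\chi$ in Eq. (18) then agree up to $O(Y+Y')$, where the prime refers to the second torus. Lemma 1 thus applies to both with the same $C=\chi\Pi(k_0)\chi$, taken from the first. By Eq. (18), their invariants coincide except with probability $\delta=ce^{-\beta L}$. The shared layer may lie anywhere, since the invariant does not depend on the origin of the supercell.

Now take two independent samples on such tori. Build a third that copies one layer from the first sample and a disjoint layer from the second. It has the correct distribution, so the first two have the same invariant except with probability $2\delta$.

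For equal tori, this means that one value has probability at least $1-2\delta$. For unequal tori, it means that the two typical values coincide. Equation (2) is symmetric in the axes, so we may change each side in turn. All tori with sides in $[L,2L]$ therefore share one typical value. These families overlap for consecutive $L$, which defines $\nu_\infty$ and proves statements 2 and 3. ∎

Suppose that the hoppings depend on a parameter, continuously in probability, and that all the constants above are uniform. At a fixed large $L$, statement 1 makes the invariant stable under small changes of the parameter, with probability close to one. Hence $\nu_\infty$ is constant, in line with Ref. [10]. Along such a deformation, Eq. (4) keeps returning the crystalline value after the spectral gap has closed.

*Dimers and trees*— Equation (4) uses more than one spectrum. Low-lying entanglement levels are known not to be universal [24], and we now show that even the complete spectrum of a half sample leaves $\nu$ undetermined.

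Suppose first that the nonzero hoppings of a matrix form no loop that winds around the torus. Then $w(x,y)=b(x)-b(y)$ on all its bonds, for some integer vector function $b$. Twisting is conjugation by $e^{ik\cdot b}$, and the frame $e^{ik\cdot b}u_j(0)$ has a constant sewing matrix. Thus $\nu=0$. This covers every tree placed on the torus, whatever end states or mid-gap entanglement levels it displays. Such features, reported for the Bethe lattice in Ref. [18], do not by themselves establish a two-dimensional $\mathbb Z_2$ phase.

**Theorem 3.** *Let $L$ be even, and let $P$ be a time-reversal-invariant projector with truncation errors $\varepsilon(r)$. There is a time-reversal-invariant projector $P'$ with exactly the same entanglement spectrum on $0\le x_1<L/2$, with $\varepsilon'(2r)\le\sqrt2\,\varepsilon(r)$ for all $r$, and with $\nu(P')=0$ whenever it is defined.*

*Proof.* Let $\chi$ be the indicator of this half. The singular values of $(1-\chi)P\chi$ are $\sqrt{\lambda_j(1-\lambda_j)}$. Order them decreasingly, keeping Kramers pairs together. The matrix $(1-\chi)p\chi$ has rank at most $M_r=2rnL^{d-1}$, so the Eckart–Young theorem gives

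$$\sum_{j>M_r}\lambda_j(1-\lambda_j)\le\varepsilon(r)^2 .$$

Assign the Kramers pairs of levels, in this order, to the Kramers pairs of orbitals in the half sample. Start with the two boundary layers and move inwards. Join each orbital to its mirror image under $x_1\mapsto L-1-x_1$, and occupy the state $(\sqrt{\lambda_j},\sqrt{1-\lambda_j})$ on this dimer.

The resulting $P'$ is time-reversal invariant and has the required spectrum. Its first $M_r$ dimers are shorter than $2r$. Each later one contributes at most $2\lambda_j(1-\lambda_j)$ to $\varepsilon'(2r)^2$. Dimers form no loops, so $\nu(P')=0$. ∎

Every topological state covered by Theorem 2 thus has a trivial twin with exponentially small truncation error. The twin is the ground state of the gapped Hamiltonian $1-2P'$. A network that sees one spectrum must misclassify one of the two, although it may still succeed within the family of models on which it was trained. By Theorem 1, Eq. (4) classifies both correctly.

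*Conclusions*— The $\mathbb Z_2$ invariant of a disordered insulator is determined by the density of one ground state, together with the entanglement levels and weights of three strips in two dimensions or seven in three. The formula needs no training. In a mobility gap it reproduces the supercell invariant with exponential accuracy, whereas the half-sample spectrum alone cannot do so in general.

These results concern non-interacting fermions, and we report no numerical tests. We have not evaluated $c_1$, nor proved Eq. (19) for the amorphous Wilson–Dirac model at strong disorder. No claim is made for metals, where $\varepsilon$ is not expected to be small. The formula should be useful for alloys and amorphous solids, where a single diagonalization is often all that can be afforded.
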